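\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cross}{cr}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Triangulated surfaces and crossing numbers]{A short proof of the large genus bounds for triangulated surfaces in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasudevan proved that a Teichm\"uller ball of radius $r$ in the moduli space $\mathcal M_g$ contains at most $C^{T+rg}$ surfaces glued from $T$ equilateral triangles, where $C$ is universal. We give a short and elementary proof, with $C=e^{64}$. By a length--area argument, the dual graphs of two such surfaces can be drawn together with $O(e^{2r}T)$ crossings. Cutting along one of them turns the problem into a planar count. We also give a shorter proof of the accompanying lower bound.
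\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed oriented surface assembled from unit equilateral triangles has a natural complex structure. Each such \emph{triangulated surface} of genus $g\geq 2$ therefore gives a point of the moduli space $\mathcal M_g$.

Brooks and Makover \cite{BM04} used triangulated surfaces as a model of random Riemann surfaces. In large genus, their model has much in common with the Weil--Petersson model \cite{GPY11,Mir13}. This lends interest to a question from \cite{BM04}.

\begin{question}
How evenly do triangulated surfaces fill $\mathcal M_g$ when $g$ is large?
\end{question}

Vasudevan \cite{Vas24} answered this question for the Teichm\"uller metric $d_{\mathcal T}$. The central case of her answer is the following.

\begin{theorem}[Vasudevan]\label{unit}
There is a universal constant $C$ such that no Teichm\"uller ball of radius $1$ in $\mathcal M_g$ contains more than $C^T$ triangulated surfaces with $T$ triangles.
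\end{theorem}

Up to factors exponential in $T$, there are $g^{2g}$ such surfaces in all \cite{BL21}, and $g^{2g}$ unit balls are needed to cover the thick part of $\mathcal M_g$ \cite{FKM13}. So, up to such factors, no ball receives more than its share. The purpose of this paper is to give a simple proof of Theorem~\ref{unit} and of both main results of \cite{Vas24}.

\subsection{Statement of main results}
Throughout, $g\geq 2$. The letter $C$ stands for a universal constant that may change from line to line, and constants in $O(\cdot)$ are also universal. The next two statements are Theorems 1.2 and 1.3 of \cite{Vas24}, the second with an explicit constant.

\begin{theorem}\label{lower}
Let $X\in\mathcal M_g$. Let $R$ be the sum of $\length(\gamma)^{-1}$ over the simple closed geodesics $\gamma$ on $X$ of hyperbolic length less than $2\arcsinh(1)$. For every $r\in(0,1]$, some triangulated surface $S$ with at most $C(R+g)r^{-2}$ triangles satisfies $d_{\mathcal T}(X,S)<r$.
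\end{theorem}

\begin{theorem}\label{upper}
For every $r\geq 0$, a closed Teichm\"uller ball of radius $r$ in $\mathcal M_g$ contains at most $e^{64(T+rg)}$ triangulated surfaces with $T$ triangles.
\end{theorem}

\begin{remark}
Surfaces are counted up to combinatorial isomorphism, so different triangulations of one Riemann surface count separately. Since $g\leq T$, Theorem~\ref{unit} is the case $r=1$ of Theorem~\ref{upper}.
\end{remark}

\subsection{Key ideas in the proof of Theorem \ref{lower}}
We keep the plan of \cite[Section 4]{Vas24}: cover $X$ by patches of the equilateral lattice, and show that the seams between the patches carry little of the mass of any holomorphic quadratic differential. The simplification is to choose only the vertices and then take the Delaunay triangulation. No triangle is then close to degenerate, and a single formula maps every triangle to an equilateral one. Quasisymmetric extension theorems are not needed. This is done in Section~\ref{sec:lower}.

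\subsection{Key ideas in the proof of Theorem \ref{upper}}
The proof has three steps.

\begin{enumerate}
\item The dual graph of a triangulated surface can be drawn along level sets of the barycentric coordinates, at any level in $(0,1/3)$. Given a $K$-quasiconformal map between two triangulated surfaces, choose a random level on each. By the Cauchy--Schwarz inequality, the two dual graphs cross $O(\sqrt K\,T)$ times on average.

\item Each dual graph contains a \emph{spine}, a graph with $6g-3$ edges whose complement is a disk. Cutting along one spine turns the other into a forest in a polygon. This forest is described by $O(g)$ symbols and $O(g)$ integers, and the integers add up to twice the number of crossings.

\item The rest of the dual graph lies in the disk complementary to its spine. It is therefore one of $C^T$ planar maps.
\end{enumerate}

The complete argument is in Section~\ref{sec:upper}, which can be read immediately after Section~\ref{sec:maps}. Apart from calculus and the basic topology of surfaces, it uses only an exponential bound on the number of planar maps.

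\subsection{Comments and references}
To our knowledge, the only earlier proof of Theorem~\ref{upper} is that of \cite{Vas24}. It reduces to triangulations of bounded degree, passes to sixfold branched covers that are translation surfaces, compares these by Hodge theory, covers Teichm\"uller balls using the Bers embedding, and solves a recursion in the genus. None of these steps is needed here, and we use no result of \cite{Vas24}.

Each of our steps has precedents. Step (1) is an analogue for graphs of Minsky's inequality $i(\alpha,\beta)^2\leq\Ext(\alpha)\Ext(\beta)$ for curves \cite{Min93}. In fixed genus, Choi and Rafi \cite{CR07} compared Teichm\"uller distance in the thick part with the logarithm of the intersection number of short markings. Crossing numbers of pairs of embedded graphs were studied by Negami \cite{Neg01}. The idea that few triangulated surfaces admit a short system of cuts is due to Guth, Parlier and Young \cite{GPY11}. Its version for cut graphs, by Colin de Verdi\`ere, Hubard and de Mesmay \cite{CHM15}, is the closest predecessor of steps (2) and (3). The encoding in step (2) combines the \L ukasiewicz code of a tree with the grouping of parallel arcs familiar from normal curves. Pruning a one-face map to its core is standard in map enumeration; see \cite{CMS09}. The use of a net to control the angles of a Delaunay triangulation comes from Chew \cite{Che89}.

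\section{Preliminaries}

\subsection{Triangulated surfaces and the Teichm\"uller metric}
A triangulated surface is a closed connected oriented surface $S$ obtained from $T$ unit equilateral triangles by gluing their sides isometrically in pairs. Isomorphisms preserve the triangles and the orientation. We allow loops and multiple edges, which only strengthens Theorem~\ref{upper}; the surfaces constructed for Theorem~\ref{lower} are simplicial complexes. If $S$ has genus $g\geq2$ and $V$ vertices, Euler's formula gives
\begin{equation}\label{euler}
T=2V+4g-4\geq 3g.
\end{equation}

The pointwise dilatation of an orientation-preserving map $f$ between Riemann surfaces is $K_f=\|Df\|^2/J_f$. Here the operator norm and the Jacobian are computed in any conformal metrics. A diffeomorphism is $K$-quasiconformal if $K_f\leq K$. For $X,Y\in\mathcal M_g$, the distance $d_{\mathcal T}(X,Y)$ is the infimum of $\frac12\log K$ over all $K$-quasiconformal diffeomorphisms $X\to Y$. As is well known, allowing quasiconformal homeomorphisms gives the same infimum.

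\subsection{Maps and spines}\label{sec:maps}
A \emph{map} is a finite graph embedded in a closed connected oriented surface so that the complementary components, called faces, are disks. Maps are taken up to orientation-preserving homeomorphism. A map is determined by its graph and the cyclic order of the half-edges at each vertex. The \emph{dual map} $\Gamma_S$ of a triangulated surface $S$ has a vertex in each triangle and an edge across each edge of $S$. It is trivalent, has $T$ vertices and $3T/2$ edges, and determines $S$.

\begin{definition}
Let $A$ and $B$ be maps of genus $g$. Their \emph{crossing number} $\cross(A,B)$ is the least number of intersection points of a copy of $A$ and a copy of $B$ on the same oriented surface. The copies are required to meet only in transverse crossings, away from the vertices of both.
\end{definition}

\begin{definition}
A \emph{spine} is a trivalent map with one face. It is a \emph{spine of} a map $\Gamma$ if it is obtained from an embedded subgraph of $\Gamma$, on the same surface, by suppressing the vertices of degree $2$.
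\end{definition}

By Euler's formula, a spine of genus $g$ has $4g-2$ vertices and $6g-3$ edges. Cutting the surface along it gives a polygon whose $12g-6$ sides are matched in pairs. For each spine we fix a \emph{base corner} of this polygon.

A map is \emph{planar} if its surface is the sphere, and \emph{rooted} if it has a distinguished oriented edge.

\begin{theorem}[Tutte \cite{Tut63}]\label{tutte}
The number of rooted planar maps with $k$ edges is
\[
\frac{2\cdot 3^k}{(k+1)(k+2)}\binom{2k}{k}\leq 12^k.
\]
\end{theorem}

\subsection{Hyperbolic surfaces}
The rest of this section is used only for Theorem~\ref{lower}. Give $X\in\mathcal M_g$ its hyperbolic metric, with distance $d$ and injectivity radius $\inj$. Put
\[
\delta(x)=\tfrac1{100}\min\{1,\inj(x)\}.
\]
This function is $\frac1{100}$-Lipschitz.

\begin{lemma}\label{scale}
With $R$ as in Theorem~\ref{lower}, we have $\int_X\delta^{-2}\,dA\leq C(R+g)$.
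\end{lemma}

\begin{proof}
The set where $\inj\geq\arcsinh(1)$ contributes at most $C\area(X)\leq Cg$. By the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bus10}, every other point lies in the collar of a simple closed geodesic of length $\ell<2\arcsinh(1)$. On this collar the metric is $du^2+\ell^2\cosh^2u\,dt^2$ with $t\in\mathbb R/\mathbb Z$, and $\sinh(\inj)=\sinh(\ell/2)\cosh u$. At the points in question we thus have $\delta\geq\ell\cosh(u)/C$. So those in one collar contribute at most $C\int_{\mathbb R}(\ell\cosh u)^{-1}du\leq C/\ell$.
\end{proof}

\begin{theorem}[Delaunay tessellation; see \cite{DeB18}]\label{delaunay}
Let $\widetilde P\subset\mathbb H^2$ be the preimage of a nonempty finite set $P\subset X$. There is a locally finite edge-to-edge tiling of $\mathbb H^2$ by compact convex polygons, invariant under the deck group and with vertex set $\widetilde P$, in which each polygon is inscribed in a circle having no point of $\widetilde P$ in its interior.
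\end{theorem}

The deck group is torsion-free, so it permutes these polygons freely. We may therefore cut them into triangles by diagonals in an invariant way. The resulting decomposition of $X$ is a \emph{Delaunay triangulation} of $P$.

\subsection{Extremal length and average dilatation}
The extremal length of an essential simple closed curve $\gamma$ on $X$ is $\Ext_X(\gamma)=\sup_\rho\length_\rho(\gamma)^2/\area_\rho(X)$. Here $\rho$ ranges over conformal metrics, and $\length_\rho(\gamma)$ is the infimum of the lengths of curves homotopic to $\gamma$. We use two classical facts.

\begin{enumerate}
\item (Jenkins, Strebel; see \cite[Theorem 3.1]{Ker80}.) There is a holomorphic quadratic differential $q$ on $X$ in whose flat metric the complement of a finite graph is a cylinder of circumference $1$ and height $1/\Ext_X(\gamma)$, with core homotopic to $\gamma$.

\item (Kerckhoff \cite[Theorem 4]{Ker80}.) If $Y$ is marked by a homeomorphism $f:X\to Y$, the distance from $X$ to $Y$ in Teichm\"uller space is $\frac12\log\sup_\gamma\bigl(\Ext_Y(f(\gamma))/\Ext_X(\gamma)\bigr)$. In particular, this quantity is at least $d_{\mathcal T}(X,Y)$.
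\end{enumerate}

They imply the following weak form of an inequality of Reich and Strebel.

\begin{lemma}\label{average}
Let $f:X\to Y$ be a piecewise smooth quasiconformal homeomorphism. Suppose that $\int_XK_f|q|\leq\kappa\int_X|q|$ for every holomorphic quadratic differential $q$ on $X$. Then $d_{\mathcal T}(X,Y)\leq\frac12\log\kappa$.
\end{lemma}

\begin{proof}
Given $\gamma$, equip $X$ with the flat metric of fact (1), whose area is $m=1/\Ext_X(\gamma)$. Equip $Y$ with any conformal metric $\rho$. Integrating over the circles of the cylinder and using the Cauchy--Schwarz inequality, we get
\[
\bigl(m\length_\rho(f(\gamma))\bigr)^2\leq\Bigl(\int_X\|Df\|\,|q|\Bigr)^2\leq\int_XK_f|q|\int_XJ_f|q|\leq\kappa m\area_\rho(Y).
\]
Hence $\Ext_Y(f(\gamma))\leq\kappa\Ext_X(\gamma)$, and fact (2) applies.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section contains the proof of Theorem~\ref{lower}. Fix $X\in\mathcal M_g$, and let $\epsilon>0$ be less than a small universal constant.

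Call a subset of $X$ \emph{$a$-separated} if $d(p,p')\geq a\min\{\delta(p),\delta(p')\}$ for any two distinct points $p,p'$ in it. Such a set is finite. If it is maximal, then for every $x\in X$ it contains a point $p$ with $d(x,p)<a\min\{\delta(x),\delta(p)\}$.

\subsection{Charts}
Let $x_1,\dots,x_N$ be a maximal $1$-separated set, and put $\delta_i=\delta(x_i)$. Write $D_i$ and $2D_i$ for the open disks about $x_i$ of radii $\delta_i$ and $2\delta_i$. The $D_i$ cover $X$, and
\[
0.98\,\delta_i\leq\delta\leq1.02\,\delta_i\quad\text{on }2D_i.
\]
The centers of those disks $2D_i$ that contain a given point $x$ lie within $3\delta(x)$ of $x$ and are at least $\delta(x)/2$ apart. Comparing areas, we see that $x$ lies in at most $C$ of the $2D_i$.

Let $z_i$ be a conformal coordinate on $2D_i$, centered at $x_i$, in which the metric is $|dz_i|/(1-|z_i|^2/4)$. Since $|z_i|\leq0.02$, for $p,p'\in2D_i$ we have
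\[
|z_i(p)-z_i(p')|\leq d(p,p')\leq1.001\,|z_i(p)-z_i(p')|.
\]
Let $\Lambda_i\subset2D_i$ be the preimage under $z_i$ of an equilateral lattice of side $\epsilon\delta_i$.

\subsection{Vertices}
Let $\iota(x)$ be the least $i$ with $x\in D_i$. The function $\iota$ is locally constant off the set $Z=\bigcup_i\partial D_i$. Say that $x$ is \emph{$a$-deep} if $d(x,Z)>a\epsilon\delta(x)$. In that case $\iota$ is constant on the disk of radius $a\epsilon\delta(x)$ about $x$.

Let $P_0$ be the set of $1$-deep points $p$ with $p\in\Lambda_{\iota(p)}$. This set is $\frac34\epsilon$-separated. Indeed, if distinct $p,p'\in P_0$ had $d(p,p')<\frac34\epsilon\delta(p)$, they would lie in the same $\Lambda_i$, and then $d(p,p')\geq\epsilon\delta_i>\frac34\epsilon\delta(p)$. Extend $P_0$ to a maximal $\frac34\epsilon$-separated set $P$.

\begin{lemma}\label{deep}
Every $2$-deep point $p\in P$ lies in $\Lambda_{\iota(p)}$.
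\end{lemma}

\begin{proof}
Let $i=\iota(p)$. There is a point $p'\in\Lambda_i$ with $d(p,p')\leq1.001\,\epsilon\delta_i/\sqrt3<0.6\,\epsilon\delta_i$. Then $\iota(p')=i$ and $d(p',Z)>(1.96-0.6)\epsilon\delta_i>\epsilon\delta(p')$, so $p'\in P_0$. Distinct points of $P\cap2D_i$ are at least $0.735\,\epsilon\delta_i$ apart. Hence $p=p'$.
\end{proof}

\subsection{Triangles}
Take a Delaunay triangulation of $P$. Let $S$ be the triangulated surface with the same gluing pattern. Call a Delaunay triangle \emph{good} if its circumcenter is $3$-deep.

\begin{lemma}\label{straighten}
The surface $S$ has at most $C(R+g)\epsilon^{-2}$ triangles. There is a piecewise smooth quasiconformal homeomorphism $f:X\to S$ with $K_f\leq C$ on all triangles and $K_f\leq1+C\epsilon$ on good triangles.
\end{lemma}

\begin{proof}
Let $\Delta$ be a triangle with circumcenter $c$, and put $h=\epsilon\delta(c)$. Since $P$ is maximal and misses the open circumdisk, the circumradius is less than $0.75h$. On the circumdisk, $0.99\,\delta(c)\leq\delta\leq1.01\,\delta(c)$. Since $P$ is separated, the sides of $\Delta$ have lengths between $0.74h$ and $1.5h$. They are much shorter than the injectivity radius, so the triangulation is simplicial.

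In the Klein model centered at $c$, the triangle $\Delta$ is a Euclidean triangle. Define $f$ on $\Delta$ to be the affine map onto the corresponding triangle of $S$. To check that these maps agree along edges, regard the vertices $p_1,p_2,p_3$ of $\Delta$ as vectors in the hyperboloid model. When $c$ is on the time axis, they have the same time coordinate. Hence $f$ sends the point on the ray through $\sum\lambda_jp_j$ to the point with barycentric coordinates $(\lambda_1,\lambda_2,\lambda_3)$. On an edge, this rule involves only the two endpoints. So $f$ is a homeomorphism.

On the circumdisk, the hyperbolic metric and the Euclidean metric of the Klein model agree up to a factor $1+O(\epsilon)$. Each Euclidean side of $\Delta$ is therefore at least $0.9$ times the Euclidean circumradius. By the law of sines, each Euclidean angle has sine at least $0.45$. It follows that $K_f\leq C$ on $\Delta$ and that $\area(\Delta)\geq h^2/C$. Thus $\int_\Delta\delta^{-2}\,dA\geq\epsilon^2/C$, and Lemma~\ref{scale} bounds the number of triangles.

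Now suppose that $\Delta$ is good, and let $i=\iota(c)$. The vertices of $\Delta$ are more than $2.25h$ from $Z$, so they are $2$-deep. By Lemma~\ref{deep}, they lie in $\Lambda_i$. Their mutual distances in the coordinate $z_i$ are at most $1.5h<\sqrt3\,\epsilon\delta_i$, so all three equal $\epsilon\delta_i$. In this coordinate, the density of the hyperbolic metric varies by a factor $1+O(\epsilon)$ over the circumdisk. Hence the three side lengths of $\Delta$ agree up to a factor $1+O(\epsilon)$, in the hyperbolic metric and so also in the Klein model. This gives $K_f\leq1+C\epsilon$ on $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
If $\Delta$ is not good, then its circumcenter $c$ is within $3\epsilon\delta(c)$ of some circle $\partial D_i$. So $\Delta$ lies in the $5\epsilon\delta_i$-neighborhood $E_i$ of that circle. The annulus $E_i$ has area at most $C\epsilon\delta_i^2$, and its distance from $\partial(2D_i)$ is at least $\delta_i/2$.

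Let $q$ be a holomorphic quadratic differential on $X$, and write $q=q_i\,dz_i^2$ on $2D_i$. The mean value inequality gives $|q_i|\leq C\delta_i^{-2}\int_{2D_i}|q|$ on $E_i$. Since the disks $2D_i$ have bounded overlap,
\[
\sum_i\int_{E_i}|q|\leq C\epsilon\sum_i\int_{2D_i}|q|\leq C\epsilon\int_X|q|.
\]
Together with Lemma~\ref{straighten}, this gives $\int_XK_f|q|\leq(1+C\epsilon)\int_X|q|$. By Lemma~\ref{average}, $d_{\mathcal T}(X,S)\leq C\epsilon$. Taking $\epsilon$ to be a small universal multiple of $r$ proves the theorem.\qed

\section{Upper bounds for triangulated surfaces via spines}\label{sec:upper}

We prove one lemma for each of the three steps described in the introduction, and combine them in Section~\ref{sec:end}.

\subsection{Crossings of dual maps}

\begin{lemma}\label{crossing}
Let $S$ and $S'$ be triangulated surfaces with $T$ triangles each. If there is a $K$-quasiconformal diffeomorphism $f:S\to S'$, then
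\[
\cross(\Gamma_S,\Gamma_{S'})\leq27\sqrt{3K}\,T.
\]
\end{lemma}

\begin{proof}
Number the three corners of each triangle of $S$ arbitrarily. The barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$ are then smooth functions on the union $U$ of the open triangles. Each has gradient of length $2/\sqrt3$, and each triangle has area $\sqrt3/4$. So
\begin{equation}\label{energy1}
\int_U|d\lambda_i|^2\,dA=T/\sqrt3.
\end{equation}

For $s\in(0,1/3)$, let $L_s\subset S$ be the closure of $\bigcup_i\{\lambda_i=s\}$. In each triangle, $L_s$ consists of three segments that are parallel to the sides and cross each other in pairs. It meets each side in the two points at distance $s$ from an end of that side. Call the endpoints and the mutual crossings of these segments the \emph{nodes} of $L_s$.

The set $L_s$ contains a copy of $\Gamma_S$ whose vertices are nodes. To see this, select one of the two points of $L_s$ on every edge of $S$. In each triangle, $L_s$ is a connected graph, and the three selected points are among its leaves. A minimal connected subgraph containing them is a tripod with one leg ending on each side. These tripods join up to form the dual map.

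Define $U'$, $\lambda'_j$ and $L'_t$ on $S'$ in the same way. Put $\mu_j=\lambda'_j\circ f$ on the open set $\Omega=U\cap f^{-1}(U')$. Since $\|Df\|^2\leq KJ_f$, a change of variables gives
\begin{equation}\label{energy2}
\int_\Omega|d\mu_j|^2\,dA\leq KT/\sqrt3.
\end{equation}

Each point of $S'$ lies on $L'_t$ for at most three values of $t$. So for fixed $s$, only finitely many of the sets $f^{-1}(L'_t)$ contain a node of $L_s$. The same holds with the two surfaces exchanged. Hence, for almost every $(s,t)$, the graphs $L_s$ and $f^{-1}(L'_t)$ meet only away from their nodes, and in particular only in $\Omega$. By Sard's theorem, applied to the nine maps $(\lambda_i,\mu_j):\Omega\to\mathbb R^2$, they are also transverse for almost every $(s,t)$.

Now apply the area formula to these nine maps. With the Cauchy--Schwarz inequality, \eqref{energy1} and \eqref{energy2}, it gives
\[
\int_0^{1/3}\!\!\int_0^{1/3}\#\bigl(L_s\cap f^{-1}(L'_t)\bigr)\,ds\,dt\leq\sum_{i,j=1}^3\int_\Omega|d\lambda_i\wedge d\mu_j|\leq\frac{9\sqrt K\,T}{\sqrt3}.
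\]
The square of parameters has area $1/9$. So for some $(s,t)$, the two graphs meet transversally, away from their nodes, in at most $27\sqrt{3K}\,T$ points. They contain copies of $\Gamma_S$ and $\Gamma_{S'}$, respectively.
\end{proof}

\subsection{Counting spines}

\begin{lemma}\label{spines}
Let $A$ be a spine of genus $g$, and let $M\geq0$ be an integer. The number of spines $B$ of genus $g$ with $\cross(A,B)\leq M$ is at most
\[
2^{16g}\binom{2M+32g}{32g}.
\]
\end{lemma}

\begin{proof}
Draw $B$ so that it crosses $A$ as few times as possible. Cut along $A$ to obtain a polygon $\Pi$ with $12g-6$ corners. Then $B$ becomes a graph $F\subset\Pi$. It has $4g-2$ trivalent vertices in the interior and at most $2M$ leaves, all on the sides of $\Pi$. A cycle in $F$ would bound a disk in $\Pi$ and so separate the surface. Since $B$ has only one face, $F$ is a forest.

We encode $F$ by a word in four letters $\mathsf a,\mathsf b,\mathsf v,\mathsf c$. Order $\partial\Pi$ counterclockwise from the base corner, and root each tree of $F$ at its first leaf. Explore each tree depth first, so that its leaves are met in their order along $\partial\Pi$. On first reaching a vertex, write $\mathsf a$ if it is the root, $\mathsf v$ if it is trivalent, and $\mathsf b$ if it is any other leaf. For example, an arc gives $\mathsf{ab}$ and a tripod gives $\mathsf{avbb}$. This is the usual prefix code of a plane binary tree. It determines the tree with its cyclic orders, and it ends at the first moment when the letters $\mathsf b$ outnumber the letters $\mathsf v$.

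The code of a tree splits into one block for each leaf: $\mathsf a$ for the root, and a block $\mathsf v^k\mathsf b$ with $k\geq0$ for each later leaf. Now walk once around $\partial\Pi$, starting at the base corner. Write $\mathsf c$ at each corner, and at each leaf write its block. Call the resulting word $w$.

\emph{The word $w$ determines $B$.} The trees are disjoint, so a tree that starts between two consecutive leaves of another tree also ends between them. Hence each $\mathsf v$ or $\mathsf b$ belongs to the most recently started tree whose code has not yet ended. Reading $w$ from left to right, we thus recover the code of every tree, as well as the order of all the leaves and corners along $\partial\Pi$. When the sides of $\Pi$ are glued back as prescribed by $A$, the $k$th leaf of a side is joined to the $k$th leaf from the end of the matching side. This recovers the graph $B$ with its cyclic orders.

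\emph{In $w$, no $\mathsf a$ is immediately followed by $\mathsf b$.} Such a pair would be the whole code of an arc joining two consecutive leaves on one side of $\Pi$. This arc cuts off a half-disk. No other tree meets the half-disk, since it would have its leaves between those two. Pushing the arc across that side would then remove two crossings, contrary to minimality.

It remains to count the words. The letters $\mathsf c$ and $\mathsf v$ occur $n=(12g-6)+(4g-2)\leq16g$ times in total, and $w$ begins with $\mathsf c$. By the preceding paragraph,
\[
w=y_1\,\mathsf b^{k_1}\mathsf a^{l_1}\;y_2\,\mathsf b^{k_2}\mathsf a^{l_2}\cdots y_n\,\mathsf b^{k_n}\mathsf a^{l_n},\qquad y_i\in\{\mathsf c,\mathsf v\}.
\]
The $2n$ exponents are nonnegative integers. Their sum is the number of leaves, which is at most $2M$. So there are at most $2^n\binom{2M+2n}{2n}$ possible words.
\end{proof}

\subsection{Recovering a surface from a spine}

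\begin{lemma}\label{filling}
The dual map of every triangulated surface of genus $g\geq2$ has a spine. A given spine $B$ is a spine of $\Gamma_S$ for at most $25^{3T}$ triangulated surfaces $S$ with $T$ triangles.
\end{lemma}

\begin{proof}
Start with $\Gamma_S$. While there is more than one face, delete an edge that has different faces on its two sides; this merges two disks into one. Then repeatedly delete a vertex of degree $1$ together with its edge. The remaining graph has one face, and it is neither a point nor a circle because its Euler characteristic is $1-2g<0$. Its vertices have degree $2$ or $3$. Suppressing those of degree $2$ gives a spine.

Now suppose that $B$ is a spine of $\Gamma_S$, and cut the surface along $B$. Then $\Gamma_S$ becomes a graph in the polygon of $B$, containing the boundary of the polygon. This graph is connected, since every point of $\Gamma_S$ is joined to $B$ by a path in $\Gamma_S$. Each edge of $\Gamma_S$ gives at most two edges. After capping the polygon with a disk, we thus have a planar map with $k\leq3T$ edges.

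Root this map at the boundary edge that leaves the base corner counterclockwise. The root identifies the boundary cycle. Mark the vertices on this cycle that are corners of the polygon; there are at most $2^k$ possible markings. The marked rooted map determines $\Gamma_S$, because $B$ prescribes which sides are matched, and matched sides are glued edge by edge in opposite directions. By Theorem~\ref{tutte}, there are at most $\sum_{k\leq3T}2^k12^k\leq25^{3T}$ possibilities for $\Gamma_S$, and hence for $S$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}\label{sec:end}
We may assume that the ball contains a triangulated surface $S_0$ with $T$ triangles. Fix a spine $A$ of $\Gamma_{S_0}$. Let $S$ be any triangulated surface with $T$ triangles in the ball, and let $B$ be a spine of $\Gamma_S$.

Since $d_{\mathcal T}(S_0,S)\leq2r$, there is a $K$-quasiconformal diffeomorphism $S_0\to S$ for every $K>e^{4r}$. As $27\sqrt3<47$, Lemma~\ref{crossing} gives
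\[
\cross(A,B)\leq\cross(\Gamma_{S_0},\Gamma_S)\leq M,\qquad\text{where }M=\lfloor47e^{2r}T\rfloor.
\]
By Lemmas~\ref{spines} and~\ref{filling}, the number of possible $S$ is at most
\[
25^{3T}\,2^{16g}\binom{2M+32g}{32g}.
\]
By \eqref{euler}, we have $2M+32g\leq105e^{2r}T$. Therefore
\[
\binom{2M+32g}{32g}\leq(105e^{2r})^{32g}\,\frac{T^{32g}}{(32g)!}\leq105^{32g}\,e^{64rg}\,e^T.
\]
Using $g\leq T/3$ once more, we conclude that the ball contains at most
\[
\bigl(25^3\cdot2^{16/3}\cdot105^{32/3}\cdot e\bigr)^Te^{64rg}\leq e^{64(T+rg)}
\]
triangulated surfaces with $T$ triangles.\qed

\end{document}
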